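\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{exa}[subsection]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\N}{\mathrm{N}}
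\newcommand{\Hone}{\mathrm{H}^1}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fb}{\breve F}
\newcommand{\Eb}{\breve E}
\newcommand{\Weil}{\mathcal{W}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sco}{\mathrm{sc}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\tfr}{\mathfrak{t}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[On the classification of $G$-isoshtukas]{On the classification of $G$-isoshtukas over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Hamacher and Kim on $\sigma$-conjugacy classes in a reductive group $G$ over a global function field: basic classes are classified by their Kottwitz point, and for quasi-split $G$ every class comes from a maximal torus. Their third assertion, that an arbitrary class is determined by its Kottwitz and Newton points, fails for $\SL_2$. We replace it by an exact description of the classes which share both invariants.
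\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global function field with field of constants $\FF_q$, and fix an algebraic closure $k$ of $\FF_q$. We write $\Fb=F\otimes_{\FF_q}k$ and let $\sigma$ be the Frobenius of $\Fb/F$. For a connected reductive $F$-group $G$, let $\B(F,G)$ be the quotient of $G(\Fb)$ by $\sigma$-conjugation $b\mapsto gb\sigma(g)^{-1}$. This set parametrises $G$-isoshtukas over $k$, the generic fibres of global shtukas.

Hamacher and Kim \cite{HK} attach two invariants to a class. For a finite separable extension $E/F$, let $\Div(E)_0$ be the group of finite sums $\sum n_y\,y$ of places of $E$ with $\sum n_y=0$. Put
\[
 \A(F,G)=(\pi_1(G)\otimes\Div(E)_0)_{\Gal(E/F)},
\]
where $E/F$ is any finite Galois extension splitting $G$.\footnote{Different choices of $E$ are compared by push-forward of places, see \S\ref{ss-A}. This is the target of the Kottwitz map as defined in \cite[\S4]{HK}. Our numbering of \cite{HK} is that of the arXiv version.} Let $\DD_F$ be the protorus whose character group $\Div(F^s)_0$ is the direct limit of the $\Div(E)_0$ under the maps $y\mapsto\sum_{y'|y}[E'_{y'}:E_y]\,y'$. The invariants are the Kottwitz point and the Newton point
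\[
 \bar\kappa_G\colon\B(F,G)\to\A(F,G),\qquad
 \bar\nu_G\colon\B(F,G)\to\Hom_{\Fb}(\DD_F,G)/G(\Fb),
\]
which we construct afresh below. A class is \emph{basic} if its Newton point is central.

The main results \cite[Thms.~1.2, 1.3]{HK} consist of three assertions. We prove two of them exactly as stated there.

\begin{thm}\label{main1}
Let $G$ be a reductive group over $F$.
\begin{enumerate}
\item The map $\bar\kappa_G$ restricts to a bijection from the set of basic classes onto $\A(F,G)$.
\item If $G$ is quasi-split, every class in $\B(F,G)$ meets $T(\Fb)$ for some maximal $F$-torus $T\subset G$.
\end{enumerate}
\end{thm}

The third assertion \cite[Thm.~1.3(1)]{HK} says that $(\bar\kappa_G,\bar\nu_G)$ is injective. \emph{This is false.} In Example~\ref{counter} we write down infinitely many classes in $\B(F,\SL_2)$ with the same invariants. What is true is the following. The $\sigma$-centraliser of $b\in G(\Fb)$ is a reductive $F$-group $J_b$, and there is a natural map $\iota_b\colon\A(F,J_b)\to\A(F,G)$.

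\begin{thm}\label{main2}
Let $G$ be a reductive group over $F$ and $b\in G(\Fb)$. The classes with Newton point $\bar\nu_G([b])$ are in natural bijection with $\A(F,J_b)_\tors$, and the class corresponding to $\lambda$ has Kottwitz point $\bar\kappa_G([b])+\iota_b(\lambda)$. In particular, $[b]$ is determined by its two invariants if and only if $\iota_b$ is injective on $\A(F,J_b)_\tors$.
\end{thm}

The last condition holds if $b$ is basic or $G=\GL_n$. For quasi-split $G$ we also obtain a parametrisation of all of $\B(F,G)$, in which the Kottwitz point is taken in the centraliser of the Newton point (Corollary~\ref{param}).

Let us explain where the proof is shorter than that of \cite{HK}. The largest saving concerns Theorem~\ref{main1}(2). The appendix of \cite{HK} develops Steinberg's cross-section for reductive groups over imperfect fields, with a separate construction for odd unitary groups. We need no cross-section. One computation in $\SL_2$ and additive Hilbert~90 suffice, uniformly in the group and the characteristic. Next, the case of tori is reduced to computing one group of coinvariants in two ways. Finally, we define the Kottwitz map through $G^\sco\rtimes T\to G$, which makes its fibres visible. Theorem~\ref{main1}(1) then follows for all $G$ at once, without $z$-extensions, localisation maps or the classification over local fields. The external results we use are listed in \S\ref{ss-inputs}; they also underlie \cite{HK}. No result of \cite{HK} is used.

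The general plan goes back to Kottwitz \cite{Ko85,Ko14}, including the use of Harder's theorem and of elliptic tori for basic classes. Iakovenko \cite{Ia} has identified $\B(F,G)$ with the set defined by Galois gerbs in \cite{Ko14}, which offers another, longer, route to Theorem~\ref{main1}(1). Describing the Newton point by the powers of a Frobenius element is an idea of Drinfeld \cite{Dr} for $\GL_n$, and appears in the work of Langlands and Rapoport \cite{LR}. The passage from $G^\sco\to G$ to $T^\sco\to T$ is that of Deligne \cite{De} and Borovoi \cite{Bo}. The description of a fibre of the Newton map through $J_b$ follows \cite[Prop.~1.17]{RR} and \cite[Lemma~6.3]{HK}, and the reduction of Theorem~\ref{main1}(2) to a rationality statement is adapted from \cite{HK}. The statement proved in our appendix is known: it is due to Steinberg \cite{St}, Borel--Springer \cite{BS} and Kottwitz \cite{Ko82}, see also \cite{Gi,Ra}. Our proof of it is inspired by Kostant's action of $U^-$ on $e+\Lie B^-$ \cite{Kos}.

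\subsection*{Notation and conventions}
Reductive groups are connected. We write $\rho\colon G^\sco\to G$ for the simply connected cover of $G^\der$. The group $\pi_1(G)$ is the quotient of $X_*(T)$ by the coroot lattice, for any maximal torus $T$ of $G_{F^s}$; it is functorial in $G$ \cite[\S1]{Bo}. For a finite extension $E\subset F^s$ of $F$, let $k_E$ be its field of constants, $\Eb=E\Fb$, and $\sigma_E$ the Frobenius of $\Eb/E$. The phrase ``for $s\gg0$'' means ``for all sufficiently divisible $s\geq 1$''.

\section{Preliminaries}

\subsection{}\label{ss-inputs}
Apart from the structure theory of reductive groups (including the existence of maximal tori over any field), we use four results.
\begin{itemize}
\item \emph{Tsen.} If $T$ is an $\Fb$-torus split by a finite Galois extension $L/\Fb$, then $T(L)=X_*(T)\otimes L^\times$ is cohomologically trivial \cite[IX \S5, X \S7]{Se}. Thus $\Hone(\Fb,T)=1$, and the norm induces an isomorphism $T(L)_{\Gal(L/\Fb)}\cong T(\Fb)$.
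\item \emph{Lang} \cite{La}. For a connected algebraic group over a finite field with Frobenius $\tau$, the map $g\mapsto g^{-1}\tau(g)$ is surjective on $k$-points. In particular, a $\tau$-semilinear bijection of a non-zero finite-dimensional $k$-vector space fixes a non-zero vector.
\item \emph{Harder} \cite{Ha}. If $H$ is semisimple and simply connected over $F$, then $\Hone(F,H)=1$.
\item A semisimple group over a non-archimedean local field has an anisotropic maximal torus \cite[\S2.4]{DB}.
\end{itemize}

\subsection{}
For $b\in G(\Fb)$ put $\N^{(s)}(b)=b\,\sigma(b)\cdots\sigma^{s-1}(b)$. Let $\sigma_b=\Int(b)\circ\sigma$, acting on $G$ and on $G^\sco$ over $\Fb$, and define $\N_b^{(s)}$ in the same way with $\sigma_b$ in place of $\sigma$. For $g,j\in G(\Fb)$ we have
\begin{equation}\label{twist}
 \N^{(s)}(jb)=\N_b^{(s)}(j)\,\N^{(s)}(b),\qquad g\,(jb)\,\sigma(g)^{-1}=g\,j\,\sigma_b(g)^{-1}\,b.
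\end{equation}
Since every element of $G(\Fb)$ is fixed by a power of $\sigma$, we have for $s\gg0$ and all $m\geq 1$
\begin{equation}\label{norms}
\begin{gathered}
 \N^{(ms)}(b)=\N^{(s)}(b)^m,\qquad \sigma_b(\N^{(s)}(b))=\N^{(s)}(b),\\
 \N^{(s)}(gb\sigma(g)^{-1})=g\,\N^{(s)}(b)\,g^{-1}.
\end{gathered}
\end{equation}

\subsection{}\label{ss-regular}
Let $T$ be a maximal torus of an adjoint group over an infinite field. Every root $\alpha$ is part of a basis of $X^*(T)$, so its derivative, again written $\alpha$, is non-zero in every characteristic. Hence $\Lie T$ contains rational elements $X$ with $\alpha(X)\neq0$ for all roots $\alpha$. We call such elements \emph{regular}.

\begin{lem}\label{elliptic}
Let $\Sigma$ be a non-empty finite set of places of $F$. Then $G$ has a maximal $F$-torus $T$ such that every element of $X_*(T)$ fixed by a decomposition group above $\Sigma$ is orthogonal to all roots.
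\end{lem}
\begin{proof}
We may assume that $G$ is adjoint. For $x\in\Sigma$ choose an anisotropic maximal torus $T_x\subset G_{F_x}$. The map $(g,X)\mapsto\Ad(g)X$ from $G\times(\Lie T_x)_{\rm reg}$ to $\Lie G$ has surjective differential. So the $G(F_x)$-conjugates of regular elements of $\Lie T_x$ form a non-empty open subset of $\Lie G\otimes F_x$. By weak approximation, some $X\in\Lie G$ lies in all these subsets. The centraliser of a regular element of $\Lie T_x$ contains $T_x$ and has the same Lie algebra, so its identity component is $T_x$. Hence the connected centraliser of $X$ is a maximal $F$-torus which is conjugate to $T_x$ over $F_x$ for all $x\in\Sigma$.
\end{proof}

\section{Tori}

\subsection{}
Let $E/F$ be a finite Galois extension and $Y$ the smooth projective curve over $k$ with function field $\Eb$. The places of $E$ are the $\sigma_E$-orbits in $Y(k)$, so $\Div(Y)_{\sigma_E}$ is the free abelian group on these places. Taking divisors therefore gives a Galois equivariant homomorphism $[\dv]\colon\Eb^\times\to\Div(E)_0$.

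\begin{lem}\label{Gm}
The map $[\dv]$ induces an isomorphism $(\Eb^\times)_{\sigma_E}\cong\Div(E)_0$.
\end{lem}
\begin{proof}
An element of $\Div(E)_0$ lifts to a divisor of degree zero on $Y$. By Lang's theorem for the Jacobian, this divisor has the form $\dv(a)+\sigma_E(D)-D$. This proves surjectivity.

If $[\dv](a)=0$, then $\dv(a)=\sigma_E(D)-D$ for some divisor $D$. Adding a large $\sigma_E$-invariant divisor to $D$, we may assume that $\mathrm H^0(Y,\mathcal O(D))\neq0$. The semilinear bijection $h\mapsto a\,\sigma_E(h)$ preserves this space, so it fixes some $h\neq0$. Then $a=h/\sigma_E(h)$.
\end{proof}

\begin{prop}\label{tori}
For an $F$-torus $T$ split by $E$ there is an isomorphism
\[
 \kappa_T\colon\B(F,T)\xrightarrow{\ \sim\ }(X_*(T)\otimes\Div(E)_0)_{\Gal(E/F)},
\]
functorial in $T$, which sends $\Nm_{\Eb/\Fb}\mu(a)$ to $\mu\otimes[\dv](a)$ for all $\mu\in X_*(T)$ and $a\in\Eb^\times$.
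\end{prop}
\begin{proof}
Let $\Weil\subset\Gal(\Eb/F)$ be the group of elements which act on $\Fb$ by an integral power of $\sigma$. We compute $(X_*(T)\otimes\Eb^\times)_\Weil$ in two ways. The normal subgroup $\Gal(\Eb/\Fb)$ has quotient $\langle\sigma\rangle$, and by Tsen's theorem this gives $T(\Fb)_\sigma=\B(F,T)$. The normal subgroup $\langle\sigma_E\rangle$ acts trivially on $X_*(T)$ and has quotient $\Gal(E/F)$, and by Lemma~\ref{Gm} this gives the right hand side.
\end{proof}

\subsection{}\label{ss-A}
Let $E'\supset E$ be a larger finite Galois extension of $F$. Then $[\dv](\Nm_{\Eb'/\Eb}a)$ is the push-forward of $[\dv](a)$ under $y'\mapsto y'|_E$. The proposition, applied to $\GG_m$ over the base field $E$, thus shows that push-forward identifies $(\Div(E')_0)_{\Gal(E'/E)}$ with $\Div(E)_0$. Consequently $\A(F,G)$ does not depend on $E$, and by transitivity of the norm neither does $\kappa_T$.

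\section{The two invariants for reductive groups}

\begin{prop}\label{kappa}
There is a unique homomorphism $\kappa_G\colon G(\Fb)\to\A(F,G)$ with the following properties.
\begin{enumerate}
\item It is trivial on $\rho(G^\sco(\Fb))$.
\item If $S$ is a maximal torus of $G_{\Fb}$ and $E$ is large enough, then
\[
 \kappa_G(\Nm_{\Eb/\Fb}\mu(a))=\bar\mu\otimes[\dv](a)\qquad(\mu\in X_*(S),\ a\in\Eb^\times),
\]
where $\bar\mu$ is the image of $\mu$ in $\pi_1(G)$.
\end{enumerate}
Moreover, $\kappa_G(b)=\kappa_G(b')$ if and only if $b'$ is $\sigma$-conjugate to an element of $\rho(G^\sco(\Fb))\,b$.
\end{prop}
\begin{proof}
Fix a maximal $F$-torus $T\subset G$ and let $T^\sco=\rho^{-1}(T)$. The homomorphism
\[
 m\colon G'\coloneqq G^\sco\rtimes T\to G,\qquad (g,t)\mapsto\rho(g)t,
\]
is surjective, and its kernel is the central torus $\{(t^{-1},\rho(t))\}\cong T^\sco$. As $\Hone(\Fb,T^\sco)=1$, we obtain
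\begin{equation}\label{generation}
 G(\Fb)=\rho(G^\sco(\Fb))\cdot T(\Fb).
\end{equation}
Since $T(\Fb)$ is generated by norms as in (2), this proves uniqueness. It also shows that $\rho(G^\sco(\Fb))$ is normal, with abelian quotient $Q=T(\Fb)/\rho(T^\sco(\Fb))$. By Proposition~\ref{tori} and right exactness,
\[
 Q_\sigma=\operatorname{coker}\bigl(\A(F,T^\sco)\to\A(F,T)\bigr)=\A(F,G).
\]
Define $\kappa_G$ as the projection $G(\Fb)\to Q_\sigma$. Then (1) and the last assertion are clear.

For (2), let $\mathrm{pr}\colon G'\to T$ be the projection. It identifies $\pi_1(G')$ with $X_*(T)$, and $m$ then induces the natural map $X_*(T)\to\pi_1(G)$. Lift $\mu$ to a cocharacter $\mu'$ of the torus $m^{-1}(S)$. The element $\Nm\mu'(a)\in G'(\Fb)$ maps to $\Nm\mu(a)$ in $G$ and to $\Nm(\mathrm{pr}\circ\mu')(a)$ in $T$, so these two have the same image in $Q$. Since $\mathrm{pr}\circ\mu'$ maps to $\bar\mu$, the formula follows from Proposition~\ref{tori}.
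\end{proof}

By (\ref{generation}), $\kappa_G$ is compatible with the inclusion of any maximal $F$-torus and with the projection $G\to G/G^\der$. We write $\bar\kappa_G$ for the induced map on $\B(F,G)$.

\subsection{}\label{ss-newton}
The group $\Div(F^s)_0$ is a $\QQ$-vector space containing each $\Div(E)_0$; divisibility comes from constant field extensions. For $a\in E^\times$ put
\[
 \delta(a)=[k_E:\FF_q]\cdot[\dv](a)=\sum_y v_y(a)\,[k(y):\FF_q]\;y.
\]
This is independent of $E$ and defines a Galois equivariant homomorphism $\delta\colon(F^s)^\times\to\Div(F^s)_0$, whose kernel consists of the roots of unity.

Let $b\in G(\Fb)$. In positive characteristic unipotent elements have finite order, so $\N^{(s)}(b)$ is semisimple for $s\gg0$ by (\ref{norms}). It then generates a Zariski dense subgroup of a smooth group of multiplicative type. Passing to a multiple of $s$ makes this group a torus $S_b\subset G_{\Fb}$, which does not change under further multiples. We define $\nu_G(b)\colon\DD_F\to S_b\subset G_{\Fb}$ by
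\[
 \chi\circ\nu_G(b)=\tfrac1s\,\delta\bigl(\chi(\N^{(s)}(b))\bigr)\qquad(\chi\in X^*(S_b),\ s\gg0).
\]
This construction is functorial in $G$ and commutes with $\sigma$. By (\ref{norms}) we have $\nu_G(gb\sigma(g)^{-1})=\Int(g)\circ\nu_G(b)$, so we obtain a map $\bar\nu_G$ on $\B(F,G)$.

\begin{lem}\label{germ}
Let $b,b'\in G(\Fb)$.
\begin{enumerate}
\item The centraliser $M_b$ of $\nu_G(b)$ equals that of $\N^{(s)}(b)$ for $s\gg0$. It is reductive and of maximal rank in $G_{\Fb}$.
\item We have $\nu_G(b)=\nu_G(b')$ if and only if $\N^{(s)}(b)=\N^{(s)}(b')$ for $s\gg0$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\chi\circ\nu_G(b)=0$, then a multiple of $\chi$ kills $\N^{(s)}(b)$, so $\chi=0$ by density. Thus $\nu_G(b)$ has image $S_b$, and both groups in (1) are the centraliser of this torus. If $\nu_G(b)=\nu_G(b')$, then $S_b=S_{b'}$, and every character sends $\N^{(s)}(b)\N^{(s)}(b')^{-1}$ to a root of unity. So this element has finite order, and becomes trivial when $s$ is replaced by a multiple. The converse is clear.
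\end{proof}

\subsection{}
Summing over $\Gal(E/F)$ defines a map $\Nm\colon\A(F,G)\to\pi_1(G)\otimes\Div(F^s)_0$. Its kernel is $\A(F,G)_\tors$, because rationally the norm identifies coinvariants with invariants. Let $Z$ be the maximal central torus of $G$ and $D=G/G^\der$. The maps $X_*(Z)\to\pi_1(G)\to X_*(D)$ are rational isomorphisms. We may therefore regard a central homomorphism $\DD_F\to G$ as an element of $\pi_1(G)\otimes\Div(F^s)_0$.

\begin{lem}\label{compat}
If $b$ is basic, then $\nu_G(b)=\Nm\kappa_G(b)$. In particular, $\nu_G(b)$ is then trivial if and only if $\kappa_G(b)$ is torsion.
\end{lem}
\begin{proof}
Projecting to $D$, we may assume that $G$ is a torus, and by additivity that $b=\Nm_{\Eb/\Fb}\mu(a)$. Let $d=[k_E:\FF_q]$ and $n\gg0$, and put $a_n=a\,\sigma_E(a)\cdots\sigma_E^{n-1}(a)\in E^\times$. The elements of $\Weil$ lying above $1,\sigma,\dots,\sigma^{dn-1}$ represent $\Weil/\langle\sigma_E^n\rangle$. Hence
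\[
 \N^{(dn)}(b)=\prod_{\gamma\in\Gal(E/F)}(\gamma\mu)(\gamma a_n).
\]
Since $\delta(a_n)=dn\,[\dv](a)$, we get $\nu_G(b)=\sum_\gamma\gamma\mu\otimes\gamma[\dv](a)$.
\end{proof}

\begin{rmk}\label{same}
These are the invariants of \cite{HK}. Their Kottwitz map for $\Res_{E/F}\GG_m$ is Shapiro's isomorphism followed by $[\dv]$, as is ours. Functoriality then gives agreement for all tori, and (\ref{generation}) gives it for all $G$. Their Newton map is defined for tori by the formula of Lemma~\ref{compat}, and in general by applying this formula to $\N^{(s)}(b)$ over the base field $F\otimes\FF_{q^s}$. This change of base field replaces $\delta$ by $\delta/s$, so the result is the formula of \S\ref{ss-newton}.
\end{rmk}

\section{Basic classes}

\subsection{}
Let $b\in G(\Fb)$ be arbitrary and $s\gg0$. By (\ref{norms}) and Lemma~\ref{germ}, $\sigma_b$ preserves $M_b$, and $\sigma_b^s=\Int(\N^{(s)}(b))\circ\sigma^s$ agrees with $\sigma^s$ on $M_b$. So $\sigma_b$ is a Galois descent datum. It defines a reductive $F$-group $J_b$ with $J_b(\Fb)=M_b(\Fb)$ and Frobenius $\sigma_b$. If $b$ is basic, then $J_b^\sco(\Fb)=G^\sco(\Fb)$.

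\begin{thm}\label{basic}
The map $\bar\kappa_G$ is a bijection from the set of basic classes onto $\A(F,G)$.
\end{thm}
\begin{proof}
Let $b,b'$ be basic with $\kappa_G(b)=\kappa_G(b')$. By Proposition~\ref{kappa} we may assume that $b'=\rho(j)b$ with $j\in J_b^\sco(\Fb)$. For $s\gg0$ both $\N^{(s)}(b)$ and $\N^{(s)}(b')$ are central, so by (\ref{twist}) the element $\N_b^{(s)}(j)$ lies in the finite centre of $J_b^\sco$. Replacing $s$ by a multiple, we get $\N_b^{(s)}(j)=1$. Thus $\sigma\mapsto j$ defines a continuous cocycle of $\Gal(\Fb/F)$ in $J_b^\sco(\Fb)$. By Harder's theorem $j=h\sigma_b(h)^{-1}$ with $h\in J_b^\sco(\Fb)$, that is, $b'=\rho(h)\,b\,\sigma(\rho(h))^{-1}$. This proves injectivity.

Now represent a given element of $\A(F,G)$ by a sum $\sum_i\bar\mu_i\otimes D_i$ in $\pi_1(G)\otimes\Div(E_0)_0$. Let $\Sigma$ be a non-empty finite set of places of $F$ such that all $D_i$ are supported above $\Sigma$. Choose $T$ as in Lemma~\ref{elliptic} and a finite Galois extension $E\supset E_0$ of $F$ splitting $T$. Lifting the $\bar\mu_i$ to $X_*(T)$ and the places of $E_0$ to $E$, we obtain $\lambda\in X_*(T)\otimes\Div(E)_0$ supported above $\Sigma$. By Proposition~\ref{tori} there is $b\in T(\Fb)$ with $\kappa_T(b)=\lambda$, and $\kappa_G(b)$ is the given element. By Lemma~\ref{compat},
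\[
 \nu_T(b)=\sum_{\gamma\in\Gal(E/F)}\gamma\lambda=\sum_{y\text{ above }\Sigma}\nu_y\otimes y
\]
for some $\nu_y\in X_*(T)$. This sum is Galois invariant, so $\nu_y$ is fixed by the decomposition group of $y$. By the choice of $T$, each $\nu_y$ is orthogonal to all roots. Hence $b$ is basic.
\end{proof}

\section{The set $\B(F,G)$ in terms of its invariants}

\subsection{}
The Galois actions on $J_b$ and $G$ differ by inner automorphisms of $G$, which act trivially on $\pi_1(G)$. So $\pi_1(J_b)\to\pi_1(G)$ is Galois equivariant and induces $\iota_b\colon\A(F,J_b)\to\A(F,G)$. We claim that
\begin{equation}\label{iota}
 \kappa_G(j)=\iota_b(\kappa_{J_b}(j))\qquad\text{for } j\in J_b(\Fb).
\end{equation}
Both sides are homomorphisms. They vanish on the image of $J_b^\sco(\Fb)$, as $M_b^\sco\to G_{\Fb}$ lifts to $G^\sco_{\Fb}$. By Proposition~\ref{kappa}(2) they agree on the $\Fb$-points of a maximal $F$-torus of $J_b$. The claim follows from (\ref{generation}) for $J_b$.

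\begin{proof}[Proof of Theorem~\ref{main2}]
A class with Newton point $\bar\nu_G([b])$ has a representative $b'$ with $\nu_G(b')=\nu_G(b)$, that is, $\N^{(s)}(b')=\N^{(s)}(b)$ for $s\gg0$. This element is fixed by both $\sigma_b$ and $\sigma_{b'}$, so it commutes with $j\coloneqq b'b^{-1}$. Hence $j\in J_b(\Fb)$. By (\ref{twist}) and Lemma~\ref{germ}(2), the $j$ which arise in this way are exactly those with trivial Newton point in $J_b$.

An element $g\in G(\Fb)$ which $\sigma$-conjugates one such $jb$ into another centralises $\nu_G(b)$, so it lies in $J_b(\Fb)$. By (\ref{twist}), the map $[jb]\mapsto[j]$ is therefore a bijection from our set of classes onto the set of classes in $\B(F,J_b)$ with trivial Newton point. By Theorem~\ref{basic} and Lemma~\ref{compat}, $\bar\kappa_{J_b}$ identifies the latter set with $\A(F,J_b)_\tors$. Finally, (\ref{iota}) gives $\kappa_G(jb)=\kappa_G(b)+\iota_b(\kappa_{J_b}(j))$.
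\end{proof}

If $b$ is basic, $\iota_b$ is an isomorphism. If $G=\GL_n$, then $\pi_1(J_b)$ is a permutation module, so $\A(F,J_b)$ is a direct sum of groups of the form $\Div(F')_0$ and has no torsion. In this case the Newton point alone determines the class, in accordance with \cite{Dr}. In general, uniqueness fails.

\begin{exa}\label{counter}
Let $G=\SL_2$ and $F_2=F\otimes\FF_{q^2}$. Choose a non-constant $t\in F$ and $\zeta\in\FF_{q^2}\setminus\FF_q$, and put $a=t-\zeta$. Then $a/\sigma(a)$ is not constant. For $f\in F^\times$ let
\[
 b_f=\begin{pmatrix}0&af\\-(af)^{-1}&0\end{pmatrix}\in\SL_2(F_2),
 \qquad\text{so that}\quad
 \N^{(2)}(b_f)=\begin{pmatrix}-a/\sigma(a)&0\\0&-\sigma(a)/a\end{pmatrix}.
\]
The second matrix does not depend on $f$, so all $b_f$ have the same Newton point. They have the same Kottwitz point, as $\A(F,\SL_2)=0$.

Suppose that $b_{f'}=gb_f\sigma(g)^{-1}$ with $g\in\SL_2(\Fb)$. By (\ref{norms}), $g$ commutes with a positive power of $\N^{(2)}(b_f)$. Such a power has distinct eigenvalues, so $g=\diag(u,u^{-1})$. Comparing upper right entries gives $f'/f=u\,\sigma(u)$. As $f'/f$ is fixed by $\sigma$, we get $\sigma^2(u)=u$, and $f'/f$ is a norm from $F_2$.

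Such norms have even valuation at each of the infinitely many places of odd degree. Hence the $b_f$ fall into infinitely many $\sigma$-conjugacy classes. For instance, if $F=\FF_q(t)$, then $b_1$ and $b_t$ are not $\sigma$-conjugate.
\end{exa}

\begin{rmk}
The gap in \cite{HK} is at the start of the proof of Corollary~6.5, where $G$ is replaced by a $\sigma$-centraliser $J_b$. This step needs the Kottwitz points to agree in $\A(F,J_b)$, whereas they are only known to agree in $\A(F,G)$. Over a local field the step is valid, because there $J_b$ is an inner form of a rational Levi subgroup of the quasi-split form of $G$. Globally this need not be so, as $\DD_F$ is not split. In the example, $J_b$ is the norm one torus of $F_2/F$.
\end{rmk}

\begin{thm}\label{special}
If $G$ is quasi-split, every $b\in G(\Fb)$ is $\sigma$-conjugate to an element of $T(\Fb)$ for some maximal $F$-torus $T\subset G$.
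\end{thm}
\begin{proof}
Let $S$ be a maximal $F$-torus of $J_b$. The inclusion $i\colon S_{\Fb}\to G_{\Fb}$ has a maximal torus as its image and satisfies $\sigma(i)=\Int(b^{-1})\circ i$. So all Galois conjugates of $i$ are conjugate to $i$ under $G(\Fb)$. By Theorem~\ref{transfer} below, there is $g\in G(F^s)$ such that $i'=\Int(g)\circ i$ is defined over $F$. For fixed $i'$, these $g$ form an $S$-torsor over $\Fb$, so by Tsen's theorem we may take $g\in G(\Fb)$. The equation $\sigma(i')=i'$ now says that $gb\sigma(g)^{-1}$ centralises the maximal $F$-torus $T=i'(S)$. Hence it lies in $T(\Fb)$.
\end{proof}

Theorems~\ref{basic} and~\ref{special} together are Theorem~\ref{main1}. They also yield the following classification.

\begin{cor}\label{param}
Let $\nu\colon\DD_F\to G$ be defined over $F$, with centraliser $M$. Then $\kappa_M$ induces a bijection from the set of classes in $\B(F,G)$ with Newton point conjugate to $\nu$ onto $\{\lambda\in\A(F,M)\mid\Nm\lambda=\nu\}$. If $G$ is quasi-split, every class arises from some such $\nu$.
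\end{cor}
\begin{proof}
If $\nu_G(b)=\nu$, then $\nu=\sigma(\nu)=\nu_G(b^{-1}b\,\sigma(b))=\Int(b^{-1})\circ\nu$, so $b\in M(\Fb)$. An element which $\sigma$-conjugates one such $b$ into another also lies in $M(\Fb)$. So the classes in question correspond to the classes in $\B(F,M)$ with Newton point $\nu$. These are basic, and we apply Theorem~\ref{basic} and Lemma~\ref{compat}. The last assertion follows from Theorem~\ref{special}, since Newton points in an $F$-torus are defined over $F$ by Lemma~\ref{compat}.
\end{proof}

\appendix
\section{On rational embeddings of tori}

Let $K$ be any infinite field, $\Gamma=\Gal(K^s/K)$, and $G$ a quasi-split reductive group over $K$. Unless stated otherwise, points are taken over $K^s$.

\begin{thm}\label{transfer}
Let $S$ be a $K$-torus and $i$ an isomorphism of $S_{K^s}$ onto a maximal torus of $G_{K^s}$. If $\gamma(i)$ is $G(K^s)$-conjugate to $i$ for all $\gamma\in\Gamma$, then some $G(K^s)$-conjugate of $i$ is defined over $K$.
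\end{thm}

The idea is to find a $\Gamma$-stable set of conjugates of $i$ on which a unipotent group acts simply transitively.

\subsection{}
Choose a Borel subgroup $B=TU$ and a maximal torus $T$, both defined over $K$. Let $U^-$ be the unipotent radical of the opposite Borel subgroup and $W$ the absolute Weyl group. We let $G$ act on $\gfr=\Lie G_\ad\otimes K^s$, and write $\tfr\subset\gfr$ for the Lie algebra of the image of $T$. The sum of the simple root spaces is defined over $K$. As $K$ is infinite, it contains a $\Gamma$-invariant element $e=\sum_{\alpha\text{ simple}}e_\alpha$ with all $e_\alpha\neq0$. Choose root vectors $e_\beta$ for the other positive roots, and let $u_\beta\colon\GG_a\to G$ be the root homomorphism with derivative $e_\beta$. For $X\in\tfr$ we have
\begin{equation}\label{root}
 \Ad(u_\beta(c))X=X-c\,\beta(X)\,e_\beta.
\end{equation}

Let $X\in\tfr$ be regular. \emph{There is a unique $n(X)\in U$ with}
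\[
 \Ad(n(X))X=X+e.
\]
Indeed, write $n=\prod u_\beta(c_\beta)$ with the roots in order of increasing height. By (\ref{root}), the $e_\beta$-coordinate of $\Ad(n)X$ is $-c_\beta\,\beta(X)$ plus a function of the $c_{\beta'}$ with $\beta'$ of smaller height. So one can solve for the $c_\beta$, uniquely, one height at a time. In particular $c_\alpha=-1/\alpha(X)$ for simple $\alpha$. By uniqueness, $\gamma(n(X))=n(\gamma X)$ for all $\gamma\in\Gamma$.

\begin{lem}\label{weyl}
Let $X\in\tfr$ be regular and let $\dot w\in G$ represent $w\in W$. Then
\[
 n(wX)\,\dot w\in U^-\,n(X)\,T.
\]
\end{lem}
\begin{proof}
The assertion does not depend on the representative. By induction on the length of $w$, we may assume that $w=s$ is the reflection in a simple root $\alpha$. Let $\varphi\colon\SL_2\to G$ be the homomorphism attached to $\alpha$ with $\varphi\smat1c01=u_\alpha(c)$, and let $e_\alpha,h_\alpha,f_\alpha\in\gfr$ be the images of the standard basis of $\mathfrak{sl}_2$. Put
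\[
 c=\alpha(X),\qquad v=\varphi\smat10c1\in U^-,\qquad\dot s=\varphi\smat01{-1}0.
\]
We have $\Ad(v)X=X+c^2f_\alpha$ and $\Ad(v)e_\alpha=e_\alpha-c\,h_\alpha-c^2f_\alpha$. For a simple root $\beta\neq\alpha$ we have $\Ad(v)e_\beta=e_\beta$, as no $\beta-m\alpha$ with $m>0$ is a weight of $\gfr$. Adding up,
\[
 \Ad(v)(X+e)=X-c\,h_\alpha+e=sX+e.
\]
Thus $g\coloneqq v\,n(X)\,\dot s$ satisfies $\Ad(g)(sX)=sX+e$.

Next we show that $g\in B$. Write $n(X)=u_\alpha(-1/c)\,n'$, where $n'$ lies in the subgroup of $U$ generated by the positive root groups other than that of $\alpha$. This subgroup is normalised by $\dot s$, and
\[
 \begin{pmatrix}1&0\\c&1\end{pmatrix}
 \begin{pmatrix}1&-1/c\\0&1\end{pmatrix}
 \begin{pmatrix}0&1\\-1&0\end{pmatrix}
 =\begin{pmatrix}1/c&1\\0&c\end{pmatrix}.
\]
Hence $g=\varphi\smat{1/c}10c\cdot\dot s^{-1}n'\dot s\in B$.

Since $T$ acts trivially on $\tfr$, the uniqueness of $n(sX)$ gives $g\in n(sX)\,T$. As $\dot s^2\in T$, it follows that $n(sX)\,\dot s\in v\,n(X)\,T$.
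\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
After conjugating, we may assume that $i$ has image $T$. Then $\gamma(i)=w_\gamma\circ i$ with $w_\gamma\in W$. The preimage under $i$ of the centre of $G$ is $\Gamma$-stable. Let $\bar S$ be the quotient of $S$ by it, so that $i$ identifies $\Lie\bar S\otimes K^s$ with $\tfr$. By \S\ref{ss-regular} and since $K$ is infinite, some $K$-rational element of $\Lie\bar S$ maps to a regular element $X\in\tfr$. It satisfies $\gamma X=w_\gamma X$.

Put $i_0=\Int(n(X))\circ i$. By Lemma~\ref{weyl},
\[
 \gamma(i_0)=\Int\bigl(n(w_\gamma X)\,\dot w_\gamma\bigr)\circ i=\Int(u_\gamma)\circ i_0
\]
for some $u_\gamma\in U^-$. The centraliser of $i_0$ is a torus and meets $U^-$ trivially. So $u_\gamma$ is unique, and $\gamma\mapsto u_\gamma^{-1}$ is a continuous cocycle. Now $\Hone(K,U^-)=1$, because $U^-$ is a successive extension of vector groups over $K$ \cite[Exp.~XXVI, \S2]{SGA3}. Hence $u_\gamma=\gamma(u)^{-1}u$ for some $u\in U^-$, and $\Int(u)\circ i_0$ is $\Gamma$-invariant.
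\end{proof}

\end{document}
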